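\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\XX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

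\title{Small toric degenerations of Fano fourfolds\\ and of Fano manifolds of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the smooth Fano $n$-folds of index at least $n-2$, and the smooth Fano complete intersections, that admit small toric degenerations. In dimension four we treat every index: we determine which Gorenstein terminal toric Fano fourfolds are smoothable, and when the smoothing is small.
\end{abstract}

\section*{Introduction}

A small toric degeneration of a Fano manifold is a degeneration to a Gorenstein terminal toric Fano variety that preserves the Picard group. Batyrev \cite{Ba} introduced this notion in order to construct mirrors, following the examples of Grassmannians and flag varieties \cite{BCKS1,BCKS2}. He asked which threefolds have such degenerations. Galkin \cite{Ga} found the answer: exactly 44 non-toric families. Later work on threefolds has allowed worse singularities, see \cite{KKPS,CHP}.

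We keep the definition and raise the dimension:
\begin{quote}
\emph{Which smooth Fano $n$-folds have a small toric degeneration?}
\end{quote}
For hypersurfaces of degree $d$, Batyrev showed that the condition is $n\ge 2d-2$. Batyrev and Kreuzer listed the Gorenstein toric Fano fourfolds whose anticanonical \cite{BK1} or half-anticanonical \cite{BK2} sections are nodal, and studied the smoothings of these sections. Filip and Zalar \cite{FZ} recently proved that affine Gorenstein terminal toric fourfolds are unobstructed.

Galkin's argument uses two theorems on Gorenstein terminal Fano threefolds: a smoothing always exists \cite{Nam}, and it is always small \cite{JR}. Both fail for toric fourfolds (Remark~\ref{rem:fail}). Theorem~\ref{thm:four} replaces them by necessary and sufficient conditions on the polytope.

Theorem~\ref{thm:main} answers the question for all Fano $n$-folds of index at least $n-2$. For $n=3$ this is no restriction on the index, and the answer is Galkin's theorem. Theorem~\ref{thm:ci} answers the question for all complete intersections.

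\section{A formulation of the results}\label{sec:claim}

We work over $\CC$. Toric varieties are normal.

\begin{mydef}
A \emph{smoothing} of $X$ is a flat projective morphism $\XX\to\DD$ to a disc, with $X_0\cong X$ and $X_s$ smooth for $s\neq0$. It is \emph{small} if $X$ is Gorenstein terminal and $\Pic(\XX)\to\Pic(X_s)$ is bijective for all $s$. A family of Fano manifolds \emph{admits a small toric degeneration} if it contains the fibers $X_s$, $s\ne0$, of a small smoothing of a toric Fano variety.
\end{mydef}

As in \cite{Ba}, the total space may be singular. We shrink the disc whenever convenient.

For a Fano $n$-fold of index $r$ we write $-K=rH$, and $\rho$ denotes the Picard number. The smooth Fano $n$-folds with $n\ge4$ and $r\ge n-2$ are the following \cite{IP,Mu,Me,Wi1,Wi2}; the 35 families of fourfolds are tabulated in \cite{CGKS}.
\begin{itemize}
\item $\PP^n$ and the quadric $Q^n$.
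\item Del Pezzo manifolds with $\rho=1$, $r=n-1$ and degree $d=H^n\le5$. Here $h^0(H)=n+d-1$. For $d=3,4$ they are complete intersections of type $(3)$, $(2,2)$. For $d=5$ they are linear sections of $G(2,5)$. The corresponding threefolds are denoted by $B_d$.
\item Mukai manifolds with $\rho=1$, $r=n-2$ and genus $2\le g\le10$. Here $H^n=2g-2$ and $h^0(H)=n+g-1$. For $g=3$ they are quartics or double quadrics. For $g=4,5$ they are complete intersections of type $(2,3)$, $(2,2,2)$. For $g=6$ they are sections of the cone over $G(2,5)$ by a quadric and a linear subspace. For $g=7,8,9,10$ they are linear sections of a homogeneous space of dimension $10,8,6,5$ respectively.
\item Toric manifolds with $\rho\ge2$, and the products $\PP^2\times Q^3$, $\PP^1\times B_d$ and $\PP^1\times W$, where $W\subset\PP^2\times\PP^2$ is a divisor of bidegree $(1,1)$.
\item The nine families with $\rho=2$ listed in Table~\ref{tab}.
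\end{itemize}

\begin{thm}\label{thm:main}
Let $n\geq4$. A family of smooth Fano $n$-folds of index at least $n-2$ admits a small toric degeneration if and only if it is not one of the following:
\begin{enumerate}
\item del Pezzo manifolds of degree $1$ or $2$, or Mukai manifolds of genus $2$, for any $n$;
\item Mukai manifolds with $\rho=1$ and $(g,n)=(3,4)$, $(3,5)$ or $(4,4)$;
\item $\PP^1\times B_1$, $\PP^1\times B_2$ or $\PP^1\times B_3$;
\item Verra fourfolds, i.e.\ double covers of $\PP^2\times\PP^2$ branched in a divisor of bidegree $(2,2)$.
\end{enumerate}
In particular, exactly $26$ of the $35$ families of fourfolds of index at least $2$ admit one.
\end{thm}

\begin{thm}\label{thm:ci}
The family of smooth Fano complete intersections in projective space, of dimension $n\ge3$ and degrees $d_1,\dots,d_c\ge2$, admits a small toric degeneration if and only if its index is at least $\max d_i$.
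\end{thm}

Let $N$ and $M$ be dual lattices. A Gorenstein terminal toric Fano variety $X=X_P$ is given by the fan over the faces of a reflexive polytope $P\subset N_\RR$ whose facets are \emph{empty}: their only lattice points are their vertices. The dual polytope is $\Delta=\{m: m\ge-1\text{ on }P\}$. Each two-dimensional face of $P$ is a unimodular triangle or a unit parallelogram; we call the latter a \emph{square}. If $\dim P=4$, a square $S$ is dual to an edge of $\Delta$, whose lattice length we denote by $\ell(S)$.

\begin{mydef}
For a lattice polytope $B\subset\RR^2$ put $[B]=\conv([0,1]^2\times\{0\},\,B\times\{1\})$. A three-dimensional lattice polytope is \emph{admissible} if it is a unimodular simplex or is equivalent to one of the following six polytopes $[B]$.
\begin{center}
\begin{tabular}{|l|l||l|l|}
\hline
$[B]$ & vertices of $B$ & $[B]$ & vertices of $B$\\ \hline
pyramid & $(0,0)$ & prism & $(0,0),(1,0)$\\
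wedge & $(0,0),(1,1)$ & cube & $(0,0),(1,0),(0,1),(1,1)$\\
clipped cube & $(0,0),(1,0),(0,1)$ & twisted cube & $(0,0),(1,0),(1,1),(2,1)$\\ \hline
\end{tabular}
\end{center}
\end{mydef}

\begin{thm}\label{thm:four}
A Gorenstein terminal toric Fano fourfold $X_P$ is smoothable if and only if
\begin{itemize}
\item[(a)] every facet of $P$ is admissible, and
\item[(b)] every square $S$ with $\ell(S)=1$ lies in a facet that is a prism, a cube or a twisted cube.
\end{itemize}
All smoothings of $X_P$ belong to one deformation family. They are small if and only if
\begin{itemize}
\item[(c)] every function on the vertices of $P$ that is affine on each square is affine on each facet.
\end{itemize}
If no facet is a wedge or a twisted cube, then (a) implies (c).
\end{thm}

\begin{rem}\label{rem:fail}
Neither (b) nor (c) is redundant. The polytope with vertices
\[
e_1,\quad e_2,\quad e_3,\quad e_1+e_2-e_3,\quad -e_1-e_2,\quad e_4,\quad e_1-e_4
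\]
defines a bundle of quadric cones over $\PP^1$. It satisfies (a), but its only square has $\ell=1$ and lies in two pyramids. Next, $\PP^2\times\PP^2$ degenerates to the cone over its hyperplane section $x_0y_0=x_1y_1$. This cone is Gorenstein, terminal and toric, but has $\rho=1$.
\end{rem}

\section{A proof of the criterion for fourfolds}\label{sec:proof}

\subsection*{A sketch of the proof}
\begin{description}
\item[(i)] The Picard group of a smoothing can be read off from $P$. This gives (c).
\item[(ii)] Every non-rigid chart of $X$ is a complete intersection in an explicit variety $V$, and all its deformations come from perturbing the equations.
\item[(iii)] If a facet is not admissible, the perturbed equations cannot avoid $\Sing V$. If (b) fails, a curve of nodes persists to all orders.
\item[(iv)] $X$ is unobstructed. Under (a) and (b), a deformation in a general direction has a total space with isolated singularities.
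\end{description}

\subsection*{The Picard group}

For any smoothing of a Gorenstein terminal Fano variety $X$, the restriction $\Pic(\XX)\to\Pic(X)$ is bijective and $\Pic(\XX)\to\Pic(X_s)$ is injective \cite[Section 2]{Ga}. So $\Pic(X)\subset\Pic(X_s)$, and smallness means equality.

For a fourfold $X=X_P$, let $\Pic^\circ(X)\subset\Cl(X)$ consist of the classes of invariant divisors $\sum a_vD_v$ such that $a$ is affine on each square. These are the classes that are Cartier away from the torus-fixed points.

\begin{prop}\label{prop:pic}
For a smoothing of a Gorenstein terminal toric Fano fourfold $X$, the inclusion $\Pic(X)\subset\Pic(X_s)$ is isomorphic to the inclusion $\Pic(X)\subset\Pic^\circ(X)$.
\end{prop}
\begin{proof}
Embed $\XX$ in $\PP^k\times\DD$ and cut by a general hyperplane. We get threefolds $Z_s\subset X_s$, smooth for small $s\ne0$. The threefold $Z_0$ misses the fixed points and has nodes where it meets the singular curves of $X$. Now
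\[
\Pic(X_s)=H^2(X_s,\ZZ)\cong H^2(Z_s,\ZZ)\cong H^2(Z_0,\ZZ)=\Pic(Z_0).
\]
The first isomorphism is the Lefschetz theorem. The second holds because the Milnor fiber of a node is homotopy equivalent to $S^3$. The last equality follows from $H^1(\OO_{Z_0})=H^2(\OO_{Z_0})=0$. All of them respect restriction from $\XX$.

By \cite{RS}, the class group of a normal projective variety of dimension at least 4 maps isomorphically to that of a general hyperplane section. Thus $\Cl(X)\cong\Cl(Z_0)$. Since $Z_0$ meets every singular curve, and does so transversally, $\Pic(Z_0)$ corresponds to $\Pic^\circ(X)$.
\end{proof}

The vertices of an admissible facet include a basis of $N$. So, under (a), a divisor $\sum a_vD_v$ is Cartier exactly when $a$ is affine on each facet. This proves the criterion (c). On a simplex, pyramid, prism, cube or clipped cube, a function that is affine on the squares is affine. This proves the last sentence of Theorem~\ref{thm:four}.

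\subsection*{Local models}

Let $G$ be a polytope whose two-dimensional faces are triangles or squares. Consider the functions on the edges of $G$ that are constant on each triangle and agree on opposite sides of each square. Let $\mu(G)$ be the dimension of this space modulo constants. We put $\mu(G)=0$ if $\dim G\le1$.

\begin{thm}[{\cite[Theorem 6.6]{AvS}}]\label{thm:T1}
Let $U$ be the affine toric variety of the cone over a lattice polytope $F$ at height one. Assume that the two-dimensional faces of $F$ are unimodular triangles or unit parallelograms. If $m\ge-1$ on $F$, then $\dim T^1(U)_m=\mu(F\cap\{m=-1\})$. Otherwise $T^1(U)_m=0$.
\end{thm}

We will repeatedly use the following fact: for a smoothing, the spectrum of each completed local ring $\widehat\OO_{\XX,p}$ is regular away from $s=0$. In particular, the deformation cannot be formally trivial near a singular point of $X$.

Let $F$ be an empty three-dimensional polytope at height one, with chart $U_F$ and fixed point $o$. We identify $M$ with the integral affine functions on $F$, and write $m_F$ for the constant $-1$. For a square $S\subset F$, let $u_S=u_{F,S}$ be the primitive function that is nonnegative on $F$ and vanishes on $S$. The square gives a singular curve $C_S$ and a chart
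\[
U_S\cong\{z_1z_2=z_3z_4\}\times\Gm .
\]
The module $T^1(U_S)$ is free of rank one over $\CC[\chi^{\pm u_S}]$, with weights $m_F+ju_S$, $j\in\ZZ$.

By Theorem~\ref{thm:T1}, the space $T^1(U_F)$ has dimension $\mu(F)$ in weight $m_F$. It has dimension one in each weight $m_F+ju_S$ with $j\ge1$, and no other weights (compare \cite{FZ}). If $F$ has no squares, then $U_F$ is rigid.

\begin{lem}\label{lem:howe}
If $F$ has a square face, then $F\cong[B]$, where $B$ is a point, a primitive segment, a unimodular triangle or a unit parallelogram.
\end{lem}
\begin{proof}
By Howe's theorem \cite{Sc}, an empty three-dimensional polytope has lattice width one. So $F=\conv(A\times\{0\},A'\times\{1\})$, where $A$ and $A'$ are empty and hence of the four listed kinds. If the square is $A$ or $A'$, we are done.

Otherwise the square joins parallel edges of $A$ and $A'$ on which some primitive linear form is minimal. On each of $A,A'$ this form exceeds its minimum by at most one. So $F$ has width one over the square as well.
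\end{proof}

We recall Altmann's construction \cite{Al}. For lattice polytopes $Q_1,\dots,Q_k\subset\RR^d$, let $V(Q_1,\dots,Q_k)$ be the toric variety of the cone spanned by the $Q_i\times\{e_i\}$ in $\RR^d\oplus\RR^k$. Let $t_i$ be the monomial dual to $e_i$. Put $h_i(c)=-\min_{Q_i}c$ for $c\in(\ZZ^d)^*$. The coordinate ring has a basis $\chi_c$ over $\CC[t_1,\dots,t_k]$, with
\[
\chi_c\chi_{c'}=\chi_{c+c'}\prod t_i^{\,h_i(c)+h_i(c')-h_i(c+c')}.
\]
Hence the divisor $t_1=t_2$ is $V(Q_1+Q_2,Q_3,\dots,Q_k)$. The open set $t_1\neq0$ is $\Gm\times V(Q_2,\dots,Q_k)$.

\begin{lem}\label{lem:models}
Suppose $F$ has a square face. Then $U_F$ embeds equivariantly in an affine variety $V$, where it is cut out by a regular sequence $g_1,\dots,g_c$, and the following hold.
\begin{enumerate}
\item Each $g_i$ is homogeneous, of weight $1$ or $1-u_S$ for some square $S$.
\item $V$ is smooth at the general point of each curve $C_S$.
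\item If $F$ is not admissible, then $\Sing V$ contains a $c$-dimensional variety $\Gamma$ with $\Gamma\cap U_F=\{o\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $F=[B]$, with coordinates $x,y,z$. Write $[0,1]^2=S_1+S_2$, where $S_1,S_2$ are the unit segments on the axes. A segment is regarded as its own edge. In the first two cases, no edge of $B$ is parallel to an axis.

\emph{Case 1: $B$ is a point, a segment or a triangle.} There is one square, $z=0$. Take $V=V(S_1,S_2,B)$ and $g_1=t_1-t_2$, of weight $1-z$. The open set $t_3\ne0$ is $\A^4\times\Gm$, which gives (2).

For the pyramid, $V=\A^5$. For the wedge, the six ray generators of $V$ span the lattice and satisfy one relation $v_1+v_2+v_3=v_4+v_5+v_6$. So $V$ is the affine cone over $\PP^2\times\PP^2$.

Otherwise $B$ is a triangle, or a segment with direction other than $(\pm1,\pm1)$. Then one of the $V(S_i,B)$ is singular, say for $i=2$. Take for $\Gamma$ the $t_1$-axis.

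\emph{Case 2: $B=B'+B''$ is a parallelogram.} The squares are $z=0$ and $z=1$. Take $V=V(S_1,S_2,B',B'')$, with $g_1=t_1-t_2$ and $g_2=t_3-t_4$. Properties (1) and (2) hold as before. Among four primitive vectors of $\ZZ^2$, two are congruent modulo 2. So, after renumbering, $V(S_2,B'')$ is singular. Take for $\Gamma$ the $(t_1,t_3)$-plane.

\smallskip
If some edge of $B$ is parallel to an axis, we may assume that $B$ is the convex hull of $(0,0)$, $(1,0)$ and one of the sets
\[
\varnothing,\qquad \{(k,1),(k+1,1)\}\ \ (k\ge0),\qquad \{(k,1)\}\ \ (k\ge1).
\]
The second set gives the cube when $k=0$. The third gives the clipped cube when $k=1$.

\emph{Case 3: the prism and the cube.} Here $U_F$ is $\{z_1z_2=z_3z_4z_5\}\subset\A^5$ or $\{z_1z_2=z_3z_4=z_5z_6\}\subset\A^6$. Take for $V$ the affine space. The equations have weight $1$.

\emph{Case 4: a parallelogram with $k\ge1$.} Then $F=S_1+\Theta$, where $\Theta$ is the simplex with vertices $(0,0,0)$, $(0,1,0)$, $(0,0,1)$, $(k,1,1)$. Its normalized volume is $k$. Take $V=V(S_1,\Theta)$ and $g_1=t_1-t_2$, of weight $1$.

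Each of the four squares is $S_1+E$ for an edge $E$ of $\Theta$. The corresponding face of the cone of $V$ is spanned by $S_1\times\{e_1\}$ and $E\times\{e_2\}$. It is unimodular, which gives (2). For $k=1$, the twisted cube, $V$ is again the cone over $\PP^2\times\PP^2$. For $k\ge2$, take for $\Gamma$ the $t_1$-axis.

\emph{Case 5: a triangle with $k\ge2$.} The squares are $y=0$ and $z=0$. The vertices are
\[
a_0=(0,0,0),\quad a_1=(0,1,0),\quad a_2=(0,0,1),\quad b_i=a_i+(1,0,0),\quad \delta=(k,1,1).
\]
Their affine relations are generated by the two square relations and by $\delta+(k+1)a_0=kb_0+a_1+a_2$.

Use the same letters for the Cox coordinates. The invariants of the torus defined by the square relations are generated by $\alpha=a_0a_1a_2$, $\beta=b_0b_1b_2$, $\gamma_i=a_ib_i$ and $\delta$. Therefore
\[
U_F=\{\alpha\beta=\gamma_0\gamma_1\gamma_2\}/\!/\Gm,
\]
where $(\alpha,\beta,\gamma_0,\gamma_1,\gamma_2,\delta)$ have $\Gm$-weights $(k-1,-k,1,-1,-1,1)$. Add two $\Gm$-invariant variables $p,q$ and put
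\[
V=\{\alpha\beta=p\gamma_1+q\gamma_2\}/\!/\Gm,\qquad g_1=p-\gamma_0\gamma_2,\qquad g_2=q.
\]
The $g_i$ have weights $1-y$ and $1-z$. They form a regular sequence before taking invariants, hence also afterwards.

The monomials $\chi^{u_S}$ are $\gamma_1\delta$ and $\gamma_2\delta$. Where one of them is nonzero, the hypersurface is smooth and the action is free. This gives (2). Where $p\neq0$ we can eliminate $\gamma_1$. There $V$ is the product of a smooth surface and $\A^5/\!/\Gm$, with weights $(k-1,-k,1,-1,1)$. This quotient is not simplicial, so we can take for $\Gamma$ the $(p,q)$-plane.

\emph{Case 6: the clipped cube} $\{0\le\xi_i\le1,\ \xi_1+\xi_2+\xi_3\le2\}$. Its squares are $\xi_i=0$. Let $p_i,q_i,w,t$ be the monomials of weights $\xi_i$, $1-\xi_i$, $2-\sum\xi_i$ and $1$. Then
\begin{equation}\label{eq:clip}
p_1q_1=p_2q_2=p_3q_3\ (=t),\qquad wp_k=q_iq_j\quad(\{i,j,k\}=\{1,2,3\}).
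\end{equation}
These relations reduce any monomial to a power of $t$ times a monomial in $p_i,q_i,w$ divisible by none of $p_iq_i$, $wp_i$, $q_1q_2q_3$. The reduced monomials correspond bijectively to the nonnegative integral affine functions on $F$. So \eqref{eq:clip} defines $U_F\subset\A^7$.

Let $V$ be the affine cone over $G(2,5)$, written in the form
\[
p\cdot q=p\cdot q'=0,\qquad q\times q'=wp\qquad(p,q,q'\in\CC^3).
\]
Put $g_i=q_i'-\lambda_iq_i$, with distinct constants $\lambda_i$. After rescaling the $p_i$, the section $g_1=g_2=g_3=0$ is exactly \eqref{eq:clip}. The $g_i$ form a regular sequence, since $V$ is Cohen--Macaulay of dimension 7. They have weights $1-\xi_i$, and $V$ is smooth away from $o$.
\end{proof}

Let $[g_i]\in T^1(U_F)$ be the class of the deformation that replaces $g_i=0$ by $g_i=\varepsilon$. Its weight is opposite to that of $g_i$.

\begin{lem}\label{lem:gen}
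The classes $[g_i]$ generate the module $T^1(U_F)$. For each square $S$, one of them has nonzero restriction to $U_S$. For $m=m_F+ju_S$ with $j\ge1$, the space $T^1(U_F)_m$ maps isomorphically to $T^1(U_S)_m$, and restricts to zero on the charts of the other squares.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:models}(2), the $[g_i]$ generate $T^1$ at the general point of $C_S$. So one of them is nonzero on $U_S$. By (1), its weight is $m_F$ or $m_F+u_S$. Its products with the powers of $\chi^{u_S}$ are also nonzero on $U_S$. They therefore span the one-dimensional spaces of weights $m_F+ju_S$, $j\ge1$. These weights do not occur in $T^1(U_{S'})$ for $S'\ne S$.

It remains to treat the weight $m_F$. In Case 3 there is nothing to prove, as $V$ is smooth. In Cases 1, 2, 5 and 6, the triangles of $F$ are connected through common edges. This is clear in Case 6; in the other three there are at most two squares, and the dual graph of $F$ is 3-connected. Moreover, every edge lies in a triangle or is opposite in a square to such an edge. Thus $\mu(F)=0$.

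In Case 4, a function in the definition of $\mu$ takes one value on the four edges parallel to $S_1$, and one value on all the other edges. So $\mu(F)=1$, and the nonzero class $[g_1]$ spans the weight $m_F$.
\end{proof}

\begin{cor}\label{cor:versal}
Let $L\subset\CC[V]^c$ be a linear subspace that maps onto $T^1(U_F)$. Every deformation of $U_F$ over a local Artinian ring $(R,\mathfrak m)$ has the form $g=f$ with $f\in L\otimes\mathfrak m$. Every formal deformation over $\CC[[s]]$ has the form
\begin{equation}\label{eq:formal}
g=\sum_{j\ge1}f^{(j)}s^j,\qquad f^{(j)}\in L,
\end{equation}
where $f^{(1)}$ may be any representative of the first-order class.
\end{cor}
\begin{proof}
The equations $g=f$ define a flat family, since $g$ is a regular sequence. Across a small extension with kernel $I$, the group $T^1(U_F)\otimes I$ acts transitively on the liftings. Adding an element of $L\otimes I$ to $f$ realizes the action of its class. The claim follows by induction.
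\end{proof}

In particular, $U_F$ is unobstructed, as was first proved in \cite{FZ}.

\subsection*{Necessity of (a) and (b)}

Suppose $X$ has a smoothing, and let $F$ be a facet of $P$. If $F$ has no squares, then $U_F$ is rigid. It must then be smooth, so $F$ is a unimodular simplex.

Suppose $F$ has a square and is not admissible. The ring $\widehat\OO_{\XX,o}$ is the quotient of $\widehat\OO_{V,o}[[s]]$ by the $c$ equations \eqref{eq:formal}. On the formal germ of $\Gamma\times\DD$ these equations cut out a scheme of dimension at least one, whose fiber over $s=0$ is a point. So $\Spec\widehat\OO_{\XX,o}$ has a point with $s\ne0$ lying over $\Sing V$. Its local ring is a quotient of a non-regular local ring by a regular sequence, and so is not regular. This contradiction proves (a).

For (b) we follow the deformation along a singular curve. Petracci \cite{Pe} used an obstruction of a similar kind for curves of $A_n$-singularities on threefolds.

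A formal deformation of $U_S$ has the form $z_1z_2-z_3z_4=\sum_{j\ge1}\Phi_js^j$, with $\Phi_j\in T^1(U_S)$. The first nonzero term $\Phi_js^j$ is an invariant of the deformation. Indeed, it is the obstruction to extending a trivialization modulo $s^j$. It does not depend on that trivialization, because automorphisms of a trivial deformation are exponentials of vector fields and hence lift.

\begin{lem}\label{lem:lead}
Let $F\supset S$ be a pyramid, a wedge or a clipped cube. For any formal deformation of $U_F$, the first nonzero coefficient of its restriction to $U_S$ involves only the weights $m_F+ju_S$ with $j\ge1$.
\end{lem}
\begin{proof}
For the pyramid and the wedge, take $L=\CC[t_3]$ in Corollary~\ref{cor:versal}. On $\{t_3\neq0\}=\A^4\times\Gm$, the equation $t_1-t_2=f(t_3,s)$ already has the required form.

For the clipped cube, take $L=\bigoplus_i\CC[p_i]$, so that the equations are $g_i=f_i(p_i,s)$. On $\{p_3\ne0\}$ we eliminate $q_3$, $q'$ and $w$. One equation remains:
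\[
\sum_{i=1}^2p_i\bigl((\lambda_i-\lambda_3)q_i+f_i(p_i,s)\bigr)=-p_3f_3(p_3,s).
\]
Take the two expressions in brackets as new coordinates. Then every $\Phi_j$ lies in $\CC[p_3]\cdot[g_3]$.
\end{proof}

Suppose (b) fails for a square $S=F\cap F'$. Put $u=u_{F,S}$. Then $m_{F'}=m_F+u$ and $u_{F',S}=-u$. Lemma~\ref{lem:lead} for $F$ allows only the weights $m_F+ju$ with $j\geq1$, and for $F'$ only those with $j\le0$. Hence all $\Phi_j$ vanish, and the deformation of $U_S$ is formally trivial. This contradiction proves (b).

\subsection*{Existence of the smoothing}

\begin{prop}\label{prop:unobs}
A Gorenstein terminal toric Fano fourfold $X$ has a smooth Kuranishi space. Every section of the sheaf $\TT^1_X$ comes from a first-order deformation of $X$.
\end{prop}
\begin{proof}
We have $T_X=\Omega_X^{[3]}\otimes\OO(-K_X)$. So $H^2(X,T_X)=0$ by Bott--Steenbrink--Danilov vanishing \cite[Theorem 9.3.1]{CLS}. This gives the second claim.

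The \v Cech complex of $\TT^1_X$ for the cover by the $U_F$ is
\[
\bigoplus_FT^1(U_F)\longrightarrow\bigoplus_ST^1(U_S).
\]
Let $S=F\cap F'$. A weight of $T^1(U_S)$ can be written as
\[
m=m_F+ju_{F,S}=m_{F'}+(\ell(S)-j)u_{F',S}.
\]
One of $j$ and $\ell(S)-j$ is positive. By Lemma~\ref{lem:gen}, the summand $T^1(U_S)_m$ lies in the image. Thus $H^1(X,\TT^1_X)=0$.

Now take a deformation of $X$ and a small extension of its base. By Corollary~\ref{cor:versal}, it lifts on every chart. Since $H^1(\TT^1_X)=0$, the liftings can be chosen isomorphic on the overlaps. Since $H^2(T_X)=0$, they can be glued.
\end{proof}

If $X$ is smoothable, the singular fibers lie over a proper analytic subset of the smooth Kuranishi space. Its complement is connected, so all smoothings lie in one family.

\begin{lem}\label{lem:gg}
If (a) and (b) hold, then $\TT^1_X$ is generated by global sections.
\end{lem}
\begin{proof}
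We extend each class $\eta=[g_i]\in T^1(U_F)$ to $X$.

Suppose $F$ is a prism, a cube or a twisted cube. Then $\eta$ has weight $m_F$. For each square $S=F\cap F'$, this weight equals $m_{F'}+\ell(S)u_{F',S}$. By Lemma~\ref{lem:gen}, $\eta|_{U_S}$ extends to a class on $U_{F'}$ that vanishes on the charts of the other squares of $F'$. Extending by zero elsewhere gives a global section.

For the other singular facets, $\eta$ has weight $m_F+u_{F,S}$ for some square $S=F\cap F'$. If $\ell(S)\geq2$, the same argument applies. If $\ell(S)=1$, the weight is $m_{F'}$, and by (b) the facet $F'$ is of the kind just treated. One of its classes $[g_j]$ is nonzero on $U_S$. The global section extending that class restricts on $U_F$ to a nonzero multiple of $\eta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:four}]
Assume (a) and (b), and take a general $\eta\in H^0(X,\TT^1_X)$. By Proposition~\ref{prop:unobs}, it is induced by a deformation $\XX\to\DD$. This deformation is projective, because $-K$ is relatively ample. We check that each point of $X$ is a smooth point or an isolated singular point of $\XX$.

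Along the open orbit of $C_S$, the total space is locally a hypersurface $z_1z_2-z_3z_4=sh$, where $h|_{C_S}$ represents $\eta$. By Lemma~\ref{lem:gg}, $\eta$ has only simple zeros on this orbit. The total space has ordinary double points at these zeros and is smooth at the other points.

At a singular fixed point $o$ we use \eqref{eq:formal}. By Lemma~\ref{lem:gg}, we may assume that $f^{(1)}(o)\in\CC^c$ is general. We then eliminate $s$ using the first equation.
\begin{itemize}
\item For the pyramid, prism, wedge and twisted cube, $c=1$. So $\XX$ is formally isomorphic to $V$, which is $\A^5$ or the cone over $\PP^2\times\PP^2$.
\item For the cube, we get a hypersurface in $\A^6$ whose quadratic part is a general combination of $g_1$ and $g_2$. This is an ordinary double point.
\item For the clipped cube, we get the intersection of $V\subset\A^{10}$ with a smooth germ of codimension two. The projectivized tangent space of this germ is a general $\PP^7$ containing $\PP^6=\{g=0\}$. The threefold $\PP^6\cap G(2,5)$ has three nodes and no other singularities. At each node, $\PP^6$ and the tangent space of $G(2,5)$ span a hyperplane, which does not contain a general $\PP^7$. Together with Bertini's theorem, this shows that $\PP^7$ is transversal to $G(2,5)$. Hence blowing up $o$ resolves the germ of $\XX$, and the singularity is isolated.
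\end{itemize}
After shrinking the disc, $\XX\setminus X$ is therefore smooth. The set of $s$ with $X_s$ singular is analytic, and by Sard's theorem it is not the whole disc. So $X_s$ is smooth for small $s\ne0$.
\end{proof}

\section{Computation of obstructions}\label{sec:obstructions}

In this section $X=X_P$ is a small toric degeneration of dimension $n\ge3$. We identify $\Pic(X)$ with $\Pic(X_s)$, so $-K_X=rH$. The ample divisor $H$ on $X$ is globally generated and corresponds to a lattice polytope $\Delta_H$. For $k\geq0$ the higher cohomology of $kH$ vanishes. Hence sections extend to $\XX$, and the rings $R_s=\bigoplus_kH^0(X_s,kH)$ form a flat family of graded algebras.

\begin{prop}\label{prop:bound}
For general $s$, we have $T^1(R_s)_k=0$ for all $k<-r$. If $r\ge2$, then $\Spec R_0$ is Gorenstein terminal.
\end{prop}
\begin{proof}
Write $H=\sum a_vD_v$. Then $\Spec R_0$ is the toric variety of the cone $\sigma$ spanned by the vectors $(v,a_v)\in N\oplus\ZZ$. As $rH\sim\sum D_v$, some element $\tau\in M\oplus\ZZ$ of degree $r$ equals $1$ on all these vectors. Their convex hull $F$ projects bijectively onto $P$. Its proper faces are lattice equivalent to those of $P$, because $H$ is Cartier.

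By Theorem~\ref{thm:T1}, $T^1(R_0)_m\ne0$ implies $m+\tau\in\sigma^\vee$. Hence $\deg m\ge-r$. The first claim follows from upper semicontinuity of the graded pieces of $T^1$ in a flat family of graded algebras.

The only possible lattice point of $F$ other than a vertex is $(0,1/r)$. So $F$ is empty if $r\ge2$.
\end{proof}

\begin{cor}\label{cor:ci}
The condition in Theorem~\ref{thm:ci} is necessary. The families in Theorem~\ref{thm:main}(2) admit no small toric degeneration.
\end{cor}
\begin{proof}
Suppose $R_s$ is a graded complete intersection whose equations have degrees $d_i$ and no linear terms. Then $T^1(R_s)$ has minimal generators in the degrees $-d_i$. Thus $d_i\le r$.

For genus 3 there is an equation of degree 4, both for the quartic and for the double quadric. For genus 4 there is an equation of degree 3. Since $r=n-2$, we get $n\ge6$ and $n\ge5$ respectively.
\end{proof}

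\begin{lem}\label{lem:simple}
If $\Delta_H$ is simple, then $X$ is smooth. If $n=4$, then $|H|$ maps $X$ and $X_s$ birationally onto their images.
\end{lem}
\begin{proof}
If $\Delta_H$ is simple, then $P$ is simplicial. By Theorem~\ref{thm:T1} all charts of $X$ are rigid, so they must be smooth.

Let $n=4$, and let $F$ be a facet of $P$. The primitive edge vectors at the corresponding vertex of $\Delta_H$ are the primitive affine functions defining the two-dimensional faces of $F$. They generate $M$. This is clear for a unimodular simplex. For $F=[B]$ they include $z$, $x+\alpha z$, $y+\beta z$ and $1-x+\gamma z$, for some integers $\alpha,\beta,\gamma$.

So $|H|$ is birational on $X$, and its image has degree $H^4$. This image lies in the flat limit of the images of the $X_s$. Those images therefore have degree $H^4$ too.
\end{proof}

\begin{prop}\label{prop:no}
The families in Theorem~\ref{thm:main}(1), (3) and (4) admit no small toric degeneration.
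\end{prop}
\begin{proof}
For the families in (1), $h^0(H)\le n+1$. So $\Delta_H$ is a simplex with exactly $n+1$ lattice points. By Lemma~\ref{lem:simple}, $(X,H)=(\PP^n,\OO(1))$, which has the wrong index.

On $\PP^1\times B_1$ the system $|H|$ has base points, and on $\PP^1\times B_2$ it defines a double cover. Both are excluded by what we have proved.

Two families remain. In each, $H=A+B$, where $A$ and $B$ are the pullbacks of the ample generators of $\PP^1$ and $B_3$, or of the two planes. Let $\Sigma\subset X$ be the intersection of two general members of $|H|$. It misses $\Sing X$ and is a smooth K3 surface.

Since $(A-H)\cdot H^3<0$, restricting twice gives an injection $H^0(X,A)\to H^0(\Sigma,A)$. By semicontinuity, $h^0(X,A)\ge h^0(X_s,A)$. Also, $|H|$ is birational on $\Sigma$, and $\Sigma$ is not covered by rational curves. So a moving curve on $\Sigma$ has degree at least 3.

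\emph{The family $\PP^1\times B_3$.} On $\Sigma$ we have $A\cdot H=3$ and $A^2=0$. Take a pencil in $|A|$ on $X$ spanned by two monomials. On $\Sigma$ it has no fixed curve, by the degree bound, and hence no base point. So its base locus on $X$ has dimension at most one. Being locally defined by two equations, it is empty.

We obtain a toric morphism $X\to\PP^1$. Its general fiber $G$ is irreducible, because $G\cap\Sigma$ is a moving curve of degree 3. Thus $G$ is a Gorenstein terminal toric Fano threefold with $-K_G=2H$ and $H^3=3$. By \cite{Nam,JR}, it is a small toric degeneration of the cubic threefold. This contradicts Corollary~\ref{cor:ci}.

\emph{Verra fourfolds.} On $\Sigma$ we have $A^2=B^2=2$, $A\cdot B=4$ and $H^2=12$. Write $A|_\Sigma=L+E$, with moving part $L$ and fixed part $E$. Then $h^0(L)\ge3$ and $(L+E)\cdot H=6$.

If $L^2=0$, then $L$ is at least twice the class of an elliptic pencil. This forces $E=0$ and $A^2=0$, which is false. So $L^2\ge2$, and the Hodge index theorem gives $(L\cdot H)^2\ge12L^2\geq24$.

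Suppose $E\ne0$. Then $L\cdot H=5$, $L^2=2$, and $E$ is a $(-2)$-curve of degree one. From $A^2=2$ we get $L\cdot E=1$. Hence $L\cdot A=3$ and $L\cdot B=2$. Now $L^2=L\cdot B=B^2=2$, so $L\equiv B$ by the Hodge index theorem. But $B\cdot H=6$. Thus $E=0$.

A complete linear system without fixed components on a K3 surface is free \cite{SD}. So $A|_\Sigma$ is free, and $h^0(\Sigma,A)=3$. It follows that $h^0(X,A)=3$ and that the base locus of $|A|$ misses $\Sigma$. If this locus were nonempty, it would be a curve cut out by three sections, of degree $A^3\cdot H=0$. So $A$ is free on $X$, and the same holds for $B$.

Now $\Delta_H=\Delta_A+\Delta_B$, and each summand has exactly three lattice points. The summands are therefore triangles in complementary planes, and $\Delta_H$ is simple. By Lemma~\ref{lem:simple}, $X$ is smooth. So $(X,H)=(\PP^2\times\PP^2,\OO(1,1))$, contrary to $H^4=12$.
\end{proof}

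\section{The description of the degenerations}\label{sec:answer}

\subsection*{Binomial equations}

The following varieties are special cases of Nakajima's toric complete intersections \cite{Nak}. For one equation of degree $d$ they are the cones over Batyrev's hypersurfaces.

\begin{lem}\label{lem:binom}
Let $\nu_1,\dots,\nu_c$ be nonconstant squarefree monomials in $z_1,\dots,z_b$. Let $x_{ij}$ be further independent variables. Then the equations
\[
x_{i1}\cdots x_{id_i}=\nu_i(z),\qquad i=1,\dots,c,
\]
define a Gorenstein terminal affine toric variety of codimension $c$.
\end{lem}
\begin{proof}
Consider the lattice of integer vectors $(\xi_{ij},\zeta_k)$ such that $\sum_j\xi_{ij}=\sum_{z_k\mid\nu_i}\zeta_k$ for all $i$. Let $\sigma$ be the cone of nonnegative vectors. Every lattice point of $\sigma$ is a sum of lattice points of $\sigma$ with $\sum\zeta_k=1$. These points have coordinates $0$ and $1$, so they are the vertices of their convex hull. Thus $\sigma$ is the cone over an empty polytope at height one.

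An integral linear form on the lattice has a unique expression $\sum a_{ij}\xi_{ij}+\sum b_k\zeta_k$ with $\min_ja_{ij}=0$ for every $i$. It is nonnegative on $\sigma$ exactly when all $b_k\ge0$. The corresponding monomials span the quotient of $\CC[x,z]$ by our equations. So this quotient is the semigroup algebra of $\sigma^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Necessity is Corollary~\ref{cor:ci}. Conversely, the ambient space has $r+\sum d_i$ homogeneous coordinates, which we call $z_1,\dots,z_r$ and $x_{ij}$. If $r\ge\max d_i$, Lemma~\ref{lem:binom} shows that
\[
x_{i1}\cdots x_{id_i}=z_1\cdots z_{d_i},\qquad i=1,\dots,c,
\]
is a Gorenstein terminal toric Fano variety. Adding $s$ times general forms to the equations gives a smoothing. It is small, because $\OO(1)$ generates $\Pic(X_s)$.
\end{proof}

The same method applies to the seven rows of Table~\ref{tab} that contain equations. On a product, $x_i$ and $y_i$ are coordinates on the two factors. On a blowup of $\PP^5$, the Cox coordinates $y_i$, $u_i$, $e$ have classes $h$, $h-E$, $E$, where $h$ is the hyperplane class and $E$ is the exceptional divisor. On the projective bundle, the $y_i$ are coordinates on the base.

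\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|l|l|}
\hline
$n$ & $H^n$ & smooth variety & ambient variety & degeneration\\ \hline
4 & 12 & Verra fourfold & & none\\
4 & 16 & $(1,2)$ in $\PP^2\times\PP^3$ & $\PP^2\times\PP^3$ & $x_0y_0y_1=x_1y_2y_3$\\
4 & 20 & $(1,1)$ in $\PP^2\times Q^3$ & $\PP^2\times\PP^4$ & $y_2y_3=y_0y_1,\ x_1y_4=x_0y_0$\\
4 & 20 & $(1,1)\cap(1,1)$ in $\PP^3\times\PP^3$ & $\PP^3\times\PP^3$ & $x_0y_0=x_1y_1,\ x_2y_2=x_3y_3$\\
4 & 22 & blowup of $Q^4$ in a conic & $\Bl_{\PP^2}\PP^5$ & $y_0y_1=y_2u_0e$\\
4 & 24 & flag variety of $\mathrm{Sp}_4$ & & Proposition~\ref{prop:mukai}\\
4 & 26 & blowup of $Q^4$ in a line & $\Bl_{\PP^1}\PP^5$ & $y_0u_0=y_1u_1$\\
4 & 30 & $\PP_{Q^3}(\OO\oplus\OO(1))$ & $\PP_{\PP^4}(\OO\oplus\OO(1))$ & $y_0y_1=y_2y_3$\\
5 & 20 & $(1,1)$ in $\PP^3\times\PP^3$ & $\PP^3\times\PP^3$ & $x_0y_0=x_1y_1$\\ \hline
\end{tabular}
\caption{Families with $n\geq4$, $r\geq n-2$, $\rho\geq2$ that are neither toric nor products.}\label{tab}
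\end{table}

In each of these rows, $X$ is a free torus quotient of an invariant open subset of a variety from Lemma~\ref{lem:binom}. So it is Gorenstein, terminal and toric, and it is Fano by adjunction. General equations of the same degrees define the indicated smooth variety. Its Picard group is generated by classes from the ambient variety, either by the Lefschetz theorem or by its description as a blowup or a bundle. Hence the smoothing is small.

\subsection*{Six polytopes}

The toric fourfolds below belong to the list of \cite{BK2}, where their threefold sections are smoothed. Theorem~\ref{thm:four} allows us to smooth the fourfolds themselves.

\begin{prop}\label{prop:mukai}
Mukai fourfolds with $\rho=1$ and genus $6,7,8,9,10$, and the flag variety of $\mathrm{Sp}_4$, admit small toric degenerations.
\end{prop}
\begin{proof}
In every example the vertices of $\Delta$ will be congruent modulo $2M$. Then $-K=2H$, all $\ell(S)$ are even, and (b) holds. No facet will be a wedge or a twisted cube. So it suffices to check (a), and to identify the smoothing by $\rho$ and $h^0(H)=g+3$.

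Here $h^0(H)$ is the number of points of $\Delta$ congruent to its vertices modulo $2M$. The number $\rho$ is the dimension of the space of functions $\varphi$ on the vertices of $P$ that are affine on facets, modulo linear functions.

Put $a=(1,1,1,0)$, $b=(-1,-1,0,1)$ and $c=(-1,0,-1,1)$. For $I=\{a\}$, $\{a,b\}$ or $\{a,b,c\}$, define
\[
C_I=\{x\in[-1,1]^4:\ \langle v,x\rangle\le1\text{ for }v\in I\},\qquad
O_I=\conv(\pm e_1,\dots,\pm e_4,\,I).
\]
Up to sign, these polytopes are dual to each other.

All vertices of $C_I$ lie in $\{\pm1\}^4$. Indeed, each of the cuts by $a$ and $b$ removes one edge of the cube and passes through the six adjacent vertices. The two removed regions are disjoint, because $\langle a+b,x\rangle=x_3+x_4\le2$. The cut by $c$ then removes the vertex $(-1,1,-1,1)$ and passes through its five neighbors. Thus $C_a$, $C_{ab}$ and $C_{abc}$ have 14, 12 and 11 vertices.

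\emph{Genus $8$ and $9$.} Take $N=\ZZ^4$, and $P=O_{abc}$ or $P=O_{ab}$. The facet corresponding to a vertex $x$ of $C_I$ is spanned by the basis $f_i=x_ie_i$ and by those $v\in I$ with $\langle v,x\rangle=1$. Each such $v$ has the form $f_i+f_j-f_k$. With no such $v$ the facet is a simplex, and with one it is a pyramid.

There are exactly two such $v$ at the following vertices:
\begin{align*}
C_{ab}:&\quad (1,-1,1,1),\ (-1,1,1,1);\\
C_{abc}:&\quad (1,-1,1,1),\ (1,1,-1,1),\ (1,-1,-1,1),\ (-1,-1,-1,-1).
\end{align*}
In each case they are $f_k+(f_i-f_j)$ and $f_l\pm(f_i-f_j)$, with $\{i,j,k,l\}=\{1,2,3,4\}$. So the facet is a prism. All three of $a,b,c$ occur only at $(-1,1,1,1)$. That facet is a clipped cube, whose three squares meet in $a$.

Normalize $\varphi(e_i)=0$ and put $h_i=\varphi(-e_i)$. The facets at $(-1,1,1,-1)$, $(1,-1,1,-1)$ and $(1,1,-1,-1)$ give $-\varphi(a)=h_1=h_2=h_3$. Those at $(-1,1,1,1)$ and $(-1,-1,-1,-1)$ give $\varphi(b)=h_1=h_1+h_2-h_4$, and determine $\varphi(c)$ if $c\in I$. So $\rho=1$. Finally, $h^0(H)=11$ for $O_{abc}$ and $12$ for $O_{ab}$.

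\emph{Genus $6$ and $7$.} Let $N$ be the lattice generated by $\{\pm1\}^4$. Then $2M$ consists of the integer vectors with even coordinate sum. Take $P=C_a$ or $P=C_{ab}$.

The polytope $C_a$ is the product of a clipped cube and a segment. Its facets are two clipped cubes, three cubes and four prisms. A function $\varphi$ is affine on one clipped cube and has the same increment along all edges parallel to the segment. So it is affine on $P$, and $\rho=1$.

For $C_{ab}$, the facets $x_3=-1$ and $x_4=-1$ are clipped cubes. The facets $x_3=1$ and $x_4=1$ are pyramids, and the other six are prisms. The clipped cubes share a square, so $\varphi$ agrees with one affine function on their ten vertices. The prisms $x_1=\pm1$ determine $\varphi$ at the two remaining vertices. So again $\rho=1$.

We have seen that $O_{ab}$ is reflexive with empty facets in $\ZZ^4$. Hence the nonzero integer points of $O_{ab}$, and of $O_a\subset O_{ab}$, are their vertices. This gives $h^0(H)=9$ for $C_a$ and $10$ for $C_{ab}$.

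\emph{Genus $10$.} Take
\[
\Delta_H=\{(x,w)\in[0,1]^3\times\RR:\ 0\le w\le x_i+x_j\ \text{ for all } i<j\}.
\]
Up to permutations of the $x_i$, its vertices and the corresponding facets of $P$ are
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(0,0,0,0)$ & $(1,0,0,0),\ (1,1,0,1)$ & $(1,1,0,0),\ (1,1,1,0)$ & $(1,1,1,2)$\\ \hline
clipped cube & pyramid & simplex & prism\\ \hline
\end{tabular}
\end{center}
Each of the ten defining affine functions equals $\frac12$ at $(\frac12,\frac12,\frac12,\frac12)$. So $2\Delta_H$ is a translate of a reflexive polytope.

Normalize $\varphi$ to vanish on the clipped cube. The prism then forces equal values at the three remaining vertices of $P$, which correspond to the functions $1-x_i$. So $\rho=1$. The lattice points of $\Delta_H$ are its twelve vertices and $(1,1,1,1)$, so $h^0(H)=13$.

In these five examples the index is exactly 2, since a quadric would give $h^0(-K/2)=20$.

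\emph{The flag variety.} Take the symplectic Gelfand--Tsetlin polytope
\[
\Delta_H=\{1\le x_1\le2,\quad 0\le x_2\le1,\quad x_2\le x_3\le x_1,\quad 0\le x_4\le x_3\}.
\]
Its vertices are integral, and the eight defining functions equal $\frac12$ at $(\frac32,\frac12,1,\frac12)$. The endpoints of the two disjoint edges $x_1=x_2=x_3=1$ and $x_2=x_3=x_4=0$ give pyramids. All other vertices give unimodular simplices.

The two square relations are independent, so $\rho=8-4-2=2$. There are 16 lattice points, so $H^4=2h^0(H)-8=24$. The fourfolds with $r=\rho=2$ outside Table~\ref{tab} are $\PP^1\times B_d$, with $H^4=4d\le20$, and two toric ones, with $H^4=32$ and $40$. Hence the smoothing is the flag variety.
\end{proof}

\subsection*{Cones}

\begin{prop}\label{prop:cones}
Del Pezzo manifolds of degree $5$, and Mukai manifolds with $\rho=1$ and genus $6,\dots,10$, admit small toric degenerations in every dimension $n\ge4$ in which they exist.
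\end{prop}
\begin{proof}
For degree 5, start from the toric threefold $X\subset G(2,5)$ defined by \eqref{eq:clip}. It is a small degeneration of $B_5$. For the Mukai manifolds, start from the fourfold $X$ of Proposition~\ref{prop:mukai}. In both cases $r=2$.

The ring $R_0$ is generated in degree one. For the threefold this is shown by \eqref{eq:clip}. For the fourfolds, $R_0$ is Cohen--Macaulay, and its quotient by three general linear forms is the canonical ring of a curve. The curve is not hyperelliptic by Lemma~\ref{lem:simple}, so Noether's theorem applies.

Put $k=n-\dim X$, and let $X'_s=\operatorname{Proj}R_s[v_1,\dots,v_k]$ with $\deg v_i=1$. These cones form a flat family in a projective space. By Proposition~\ref{prop:bound}, $X'_0$ is a Gorenstein terminal toric Fano variety.

By the descriptions in Section~\ref{sec:claim} and Bertini's theorem, each $X_s$ with $s\ne0$ is a linear section of a smooth $n$-fold $Y_s$ in the required family. The variety $Y_s$ is arithmetically Cohen--Macaulay. Rescaling the coordinates $v_i$ therefore degenerates it to $X_s'$.

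So $X_0'$ lies in the closure of the constructible subset of the Hilbert scheme that parametrizes smooth members of this family. A curve through this point gives a smoothing. It is small, because $\OO(1)$ generates the Picard group of the smooth fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed families are excluded by Corollary~\ref{cor:ci} and Proposition~\ref{prop:no}.

Toric manifolds admit the trivial degeneration. Theorem~\ref{thm:ci} covers the quadrics, the del Pezzo manifolds of degree 3 and 4, and the remaining Mukai manifolds of genus 3, 4 and 5. Proposition~\ref{prop:cones} covers the other families with $\rho=1$.

For $\PP^2\times Q^3$, $\PP^1\times B_4$, $\PP^1\times B_5$ and $\PP^1\times W$, we multiply a small toric degeneration of the threefold \cite{Ga} by the projective space. All other families appear in Table~\ref{tab}.
\end{proof}

\section{Generalizations}

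For fourfolds of index one, Theorem~\ref{thm:four} answers the question in terms of polytopes, but we do not give a list of families. All candidates are among the $198\,849$ polytopes of \cite{BK1}, and conditions (a)--(c) are finite checks. We have not carried out this enumeration. One would also have to decide when two polytopes give the same family, and smooth Fano fourfolds are not yet classified.

In dimension $n\geq5$ and index less than $n-2$, we settle the question only for complete intersections. Proposition~\ref{prop:bound} remains available as an obstruction there. For example, it excludes every Fano manifold whose ring $\bigoplus_k H^0(kH)$ is a weighted complete intersection with a minimal equation of degree greater than the index.

\end{document}
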